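# Two nearly touching bubbles: a short proof, and a correction, of frequency separation and gradient blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Davies and Yu gave formulas for the two subwavelength resonances of spheres with gap $\epsilon$ and density contrast $\delta$, and for the gradients of the modes. Their argument establishes these formulas for the capacitance approximation. We prove all of them from one telescoping series, two barriers, and the trace and determinant of a $2\times2$ matrix. For the exact resonances, the theorem is false in its stated regime of exponentially small gaps. Using the same series we prove the correct statement, in which $\epsilon$ is replaced by $\epsilon+\delta^2$.

## 1. Setting and results

Let $D_1,D_2\subset\mathbb R^3$ be balls with centres $z_i$ and fixed radii $r_i$, at distance $\epsilon$ from each other. Put
$$D=D_1\cup D_2,\qquad \Omega=\mathbb R^3\setminus\overline D,\qquad \Gamma_i=\partial D_i,\qquad \Gamma=\partial D,$$
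and fix a large ball $B\supset\overline D$. Let $k=\omega/v$ and $k_b=\omega/v_b$, where $v,v_b>0$ are fixed.

A *resonance* is an $\omega\in\mathbb C$ for which there is a nonzero continuous outgoing solution (a *mode*) of
$$(\Delta+k^2)u=0\ \text{in }\Omega,\qquad(\Delta+k_b^2)u=0\ \text{in }D,\qquad\partial_\nu^-u=\delta\,\partial_\nu^+u\ \text{on }\Gamma.\tag{1}$$
Here $\nu$ points out of $D$, and $-$ and $+$ denote interior and exterior limits. With $G_k(x)=e^{ik|x|}/(4\pi|x|)$, *outgoing* means
$$u=G_k*\big(\sigma\,dS+(k_b^2-k^2)1_Du\big),\qquad\sigma=\partial_\nu^-u-\partial_\nu^+u.\tag{2}$$
In [1], $u$ is instead written as a single-layer potential on each side of $\Gamma$. This gives the same small resonances: the quadratic form of $G_k-G_0$ is $O(|k|)$ times the Coulomb energy, so the single-layer operators are invertible.

Set
$$m_i=|D_i|,\qquad M=\operatorname{diag}(m_1,m_2),\qquad R=\frac{r_1r_2}{r_1+r_2},\qquad K=2\pi R\Big(\frac1{m_1}+\frac1{m_2}\Big).$$
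Constants in $O$, $\lesssim$ and $\asymp$ depend only on $r_1,r_2,v,v_b$ and $B$.

### The theorem of Ammari, Davies and Yu

Theorems 4.4 and 5.2 of [1] concern the regime
$$\epsilon\asymp\exp(-\delta^{\beta-1}),\qquad0<\beta<1,\quad\delta\to0.\tag{3}$$
They assert that
$$|\omega_1|\asymp\sqrt\delta,\qquad\omega_2=v_b\sqrt{\delta K\log(2R/\epsilon)}+O(\sqrt\delta),\tag{4}$$
and that the modes, normalised to have size one on $\Gamma$, satisfy in the exterior
$$\sup|\nabla u_1|\asymp\begin{cases}1,&r_1=r_2,\\[2pt] \dfrac1{\epsilon|\log\epsilon|},&r_1\ne r_2,\end{cases}\qquad\qquad\sup|\nabla u_2|\asymp\frac1\epsilon.\tag{5}$$

Let $V_j$ be harmonic in $\Omega$, equal to $1$ on $\Gamma_j$, and zero on the other sphere and at infinity. The capacitance matrix is $\mathsf C_{ij}=-\int_{\Gamma_i}\partial_\nu^+V_j$. Let $\lambda_1<\lambda_2$ be the eigenvalues of $M^{-1}\mathsf C$, with eigenvectors $(1+b_n,1)$. The proof in [1] replaces $\omega_n$ and $u_n$ by
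$$v_b\sqrt{\delta\lambda_n}\qquad\text{and}\qquad U_n=(1+b_n)V_1+V_2,$$
and derives (4) and (5) for these approximations. That result is contained in the following theorem.

**Theorem A.** *As $\epsilon\to0$,*
$$\lambda_1\to\lambda_*>0,\qquad\lambda_2=K|\log\epsilon|+O(1),$$
*where $\lambda_*$ is the explicit constant in (11). The functions $U_1,U_2$ satisfy (5) in $\Omega$.*

The replacement itself [1, Lemma 4.1] is not uniform in $\epsilon$. The exact resonances behave as follows.

**Theorem B.** *Put $\eta=\epsilon+\delta^2$ and $L=\log(1/\eta)$. Let $\epsilon,\delta\to0$, with no relation between them.*

*(i) The disc $|\omega|\le L^{-3}$ contains exactly two resonances with positive real part. They satisfy*
$$\omega_1=v_b\sqrt{\delta\lambda_*}\,(1+o(1)),\qquad\omega_2=v_b\sqrt{\delta KL}+O\big(\sqrt{\delta/L}\big).$$
*Their modes are unique up to scalars. They can be normalised so that, in $L^1(\Gamma_1)\times L^1(\Gamma_2)$, we have $u_1\to(1,1)$ and $u_2\to(-m_2/m_1,1)$.*

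*(ii) Suppose also that $\delta|\log\epsilon|\to0$, as is the case under (3). Then (5) holds in $B\cap\Omega$ with $\epsilon$ replaced by $\eta$.*

For fixed $\epsilon$ the disc does not shrink to a point as $\delta\to0$, so these are the two subwavelength branches of [1]. A bounded set is needed in (ii) because outgoing waves with $\operatorname{Im}\omega<0$ grow at infinity.

Theorem B has two immediate consequences.

* **If $\delta\lesssim\sqrt\epsilon$, then (4) and (5) hold for the exact resonances and modes**, because $\eta\asymp\epsilon$.
* **Under (3), the assertions about $\omega_2$ and the two blow-up rates are false for the exact problem.** Here $L=2\log(1/\delta)+o(1)$. Hence $|\omega_2|\asymp\sqrt{\delta\log(1/\delta)}$, and no resonance has the size $\delta^{\beta/2}$ predicted by (4). Likewise $\sup|\nabla u_2|\asymp\delta^{-2}\ll1/\epsilon$.

So the literal statement of [1] cannot be proved. Theorem A gives its formulas in full for the approximation studied there, and Theorem B settles the exact problem, including in the regime (3).

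### Previous work and what is new

The proof in [1] uses separation of variables in bispherical coordinates, Legendre identities, Lekner's digamma asymptotics [6], gradient theorems for perfect conductors such as those of [3], and Gohberg–Sigal theory. The non-vanishing that gives the lower bound for $\nabla U_1$ when $r_1\ne r_2$ is asserted there without proof.

Li and Zhao [7] treat convex bodies by narrow-gap elliptic estimates, using the reduction lemma of [1]. The simplest derivation of the eigenvalue asymptotics that I know is the variational one of Gong, Li and Zhang [5], for chains of spheres. Their gradient theorem uses local energy iteration and does not cover the first mode. They note that the reduction need not be uniform, and therefore let $\delta\to0$ before $\epsilon\to0$.

This paper contributes two things.

1. Section 2 proves Theorem A, including the missing non-vanishing. It uses no separation of variables, special-function asymptotics, energy iteration or quoted gradient theorem.
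2. Sections 3 and 4 prove Theorem B, which to my knowledge is new. Existence of the resonances follows from the scalar Rouché theorem.

Several ideas are borrowed. The image series is due to Kelvin and Maxwell [8], and comparison arguments for the gradient appear in [3]. Damped images were used for spheres of finite conductivity by Poladian [9], and for sharp planar estimates in [2]. Batchelor and O'Brien [4] found, by formal asymptotics, that static conduction between spheres saturates at $\epsilon\approx\delta^2$.

## 2. Proof of Theorem A

### Step 1. A telescoping series

Choose $\alpha>0$ with $\sum_i\sqrt{r_i^2+\alpha^2}=r_1+r_2+\epsilon$. Define $\xi_i$ by $\sinh\xi_i=\alpha/r_i$, and put $s=\xi_1+\xi_2$. Taylor expansion gives
$$\alpha\asymp s\asymp\sqrt\epsilon,\qquad\alpha/s=R+O(\epsilon),\qquad\xi_i/s\to R/r_i.$$
Place the centres at $z_1=\alpha\coth\xi_1\,\mathbf e$ and $z_2=-\alpha\coth\xi_2\,\mathbf e$, where $|\mathbf e|=1$. Define
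$$g_t(x)=\frac{\alpha}{|x\sinh t-\alpha\mathbf e\cosh t|}.$$
Then $g_0=1$. For $t\ne0$, $g_t$ is the potential of a charge $4\pi\alpha/|\sinh t|$ at $\alpha\coth t\,\mathbf e$. This point lies in $D_1$ if $t\ge\xi_1$ and in $D_2$ if $t\le-\xi_2$. In particular, $g_{\xi_1}=r_1/|x-z_1|$ and $g_{-\xi_2}=r_2/|x-z_2|$.

For fixed $x$, the function $t\mapsto g_t^{-2}$ is a linear combination of $1,e^{2t},e^{-2t}$. If such a combination takes equal values at $0$ and at $\xi\neq0$, it is symmetric about $\xi/2$. Hence
$$g_t=g_{\xi_1-t}\ \text{ on }\Gamma_1,\qquad g_t=g_{-\xi_2-t}\ \text{ on }\Gamma_2.\tag{6}$$
It follows that
$$V_1=\sum_{j\ge0}\big(g_{js+\xi_1}-g_{-(j+1)s}\big).\tag{7}$$
Indeed, the series converges geometrically on $\overline\Omega$. By (6), it vanishes termwise on $\Gamma_2$ and telescopes to $g_0=1$ on $\Gamma_1$. Interchanging the balls gives $V_2$.

Put $q_i=\mathsf C_{i1}+\mathsf C_{i2}$. Adding the charges in each ball gives
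$$-\mathsf C_{12}=-\mathsf C_{21}=\sum_{j\ge1}\frac{4\pi\alpha}{\sinh js},\qquad q_i=\sum_{j\ge0}\Big(\frac{4\pi\alpha}{\sinh(js+\xi_i)}-\frac{4\pi\alpha}{\sinh(js+s)}\Big).$$
We have $1/\sinh x=e^{-x}/x+O(e^{-x})$ for $x>0$. Therefore, uniformly for $0<\theta\le1$,
$$\sum_{j\ge1}\frac{4\pi\alpha\,\theta^j}{\sinh js}=4\pi R\log\frac1{1-\theta e^{-s}}+O(1).\tag{8}$$
Taking $\theta=1$ gives
$$-\mathsf C_{21}=2\pi R|\log\epsilon|+O(1).\tag{9}$$

The series for $q_i$ alternates with decreasing terms, so its tail from $j=J$ is $O(1/J)$ uniformly in $\epsilon$. We may thus pass to the limit termwise:
$$q_i\to q_i^*=4\pi R\sum_{j\ge0}\Big(\frac1{j+R/r_i}-\frac1{j+1}\Big)=m_i\,\frac{3R}{r_1+r_2}\sum_{j\ge0}\frac1{(j+1)\,r_i\,(jr_i+R)}.\tag{10}$$
The last expression shows that $q_i^*/m_i$ is strictly larger for the smaller ball. Consequently
$$\lambda_*:=\frac{q_1^*+q_2^*}{m_1+m_2}>0,\qquad\text{and}\qquad q_2^*\ne\lambda_*m_2\ \text{ if }r_1\ne r_2.\tag{11}$$
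For equal radii $r$, this gives $\lambda_*=3\log2/r^2$.

### Step 2. Two barriers

Let $W=V_1+V_2$. We claim that
$$\sup_\Omega|\nabla W|\asymp1,\qquad\sup_\Omega|\nabla V_1|\asymp1/\epsilon.\tag{12}$$
For either function, the modulus of the gradient is subharmonic and vanishes at infinity, and the gradient is normal on $\Gamma$. So it suffices to estimate normal derivatives on $\Gamma$.

The maximum principle gives $r_i/|x-z_i|\le W\le1$, with equality on $\Gamma_i$. Hence
$$0\le\sigma_0:=-\partial_\nu^+W\le1/r_i\quad\text{on }\Gamma_i.\tag{13}$$
The lower bound for $\nabla W$ follows from $\int_{\Gamma_i}\sigma_0=q_i\asymp1$.

The shell $r_i<|x-z_i|<r_i+\epsilon$ lies in $\Omega$. There, $V_1$ differs from its value on $\Gamma_i$ by at most the radial harmonic function with inner value $0$ and outer value $1$. So $|\partial_\nu^+V_1|\le1/\epsilon+1/r_i$. The lower bound holds because $V_1$ changes by $1$ along a segment of length $\epsilon$.

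### Step 3. Trace and determinant

**Lemma 1.** *Let $\ell\to\infty$, and let $A$ be a complex $2\times2$ matrix with*
$$A\binom11=\binom{q_1^*}{q_2^*}+o(1),\qquad A\binom10=2\pi R\ell\binom1{-1}+O(1).$$
*Then $M^{-1}A$ has eigenvalues $\lambda_1=\lambda_*+o(1)$ and $\lambda_2=K\ell+O(1)$. Its eigenvectors are $(1+b_n,1)$, where*
$$2\pi R\ell\,b_1\to q_2^*-\lambda_*m_2,\qquad b_2\to-1-m_2/m_1.$$

*Proof.* The trace of $M^{-1}A$ is $K\ell+O(1)$, and its determinant is $K\ell(\lambda_*+o(1))$. This gives the eigenvalues. Since $A_{21}\neq0$, the vector $(1,0)$ is not an eigenvector. The second row of the eigenvector equation reads
$$q_2^*+o(1)-\big(2\pi R\ell+O(1)\big)b_n=\lambda_nm_2,$$
which gives both limits. ∎

By (9) and (10), the lemma applies to $A=\mathsf C$ with $\ell=|\log\epsilon|$. It gives the eigenvalues and $|b_2|\asymp1$. If $r_1\ne r_2$, then $|b_1|\asymp1/|\log\epsilon|$ by (11). If $r_1=r_2$, then $b_1=0$ by symmetry. Since $U_n=W+b_nV_1$, (5) follows from (12). **This proves Theorem A.** ∎

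## 3. The exact resonances

We show that finite contrast damps each reflection in (7) by the factor
$$\frac1{1+\mu}=\frac{1-\delta}{1+\delta},\qquad\text{where }\mu=\frac{2\delta}{1-\delta},$$
and that all its other effects are small. Note that $\delta\le e^{-L/2}$, so any positive power of $\delta$ is eventually smaller than any power of $1/L$.

We use only classical facts of potential theory:

* the jump relations and Poisson's formula;
* single-layer potentials of bounded densities are $C^{1/2}$, and volume potentials of bounded densities are $C^{1,1/2}$;
* the Neumann function of a ball, and the estimate $\|\nabla\phi\|_\infty\lesssim\|\partial_\nu\phi\|_{C^{1/2}}$ for $\phi$ harmonic in a ball.

Their constants do not involve $\epsilon$. We also use, only qualitatively, that modes are smooth up to each side of $\Gamma$.

### 3.1. Damped images

Let $S\sigma=G_0*(\sigma\,dS)$, and let $r$ denote the function equal to $r_i$ on $\Gamma_i$. For $x\in\Gamma_i$, direct calculation gives
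$$\Big(2\partial_{\nu_x}+\frac1{r_i}\Big)G_0(x-y)=\frac{|y-z_i|^2-r_i^2}{4\pi r_i|x-y|^3}.$$
This vanishes for $y\in\Gamma_i$ and is positive for $y$ on the other sphere. By the jump relation,
$$\mathcal PS\sigma=\sigma+T\sigma,\qquad\mathcal P:=2\partial_\nu^-+1/r,\tag{14}$$
where $T$ is a positive operator carrying densities on each sphere to the other sphere. By Green's identity, $\mathcal P$ is injective on functions harmonic in a ball.

Put $\rho_0=1_{\Gamma_1}/r_1$ and $\rho_n=T^n\rho_0$. Define
$$\psi=\sum_{n\ge0}\frac{(-1)^n\rho_n}{(1+\mu)^{n+1}},\qquad w=\sum_{n\ge0}\frac{T^n(1/r)}{(1+\delta)^{n+1}},\qquad\|\sigma\|_w=\max_\Gamma\frac{|\sigma|}w.$$

**Lemma 2.**

*(a) $\|\psi\|_\infty\asymp1/\eta$ and $\|w\|_\infty\lesssim1/\eta$.*

*(b) $\int_{\Gamma_i}\psi=(-1)^{i-1}2\pi RL+O(1)$ and $\int_\Gamma w\lesssim L$.*

*(c) $\delta\,S[w1_{\Gamma_i}]\lesssim\delta^{1/3}(1+\delta w)$ on $\Gamma_i$.*

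*(d) The inverse $Z=(1+\mu+T)^{-1}$ exists on $C(\Gamma)$. It satisfies $Z\rho_0=\psi$ and*
$$\|Zf\|_w\lesssim\max_\Gamma\frac{|f|}{1+\delta w}.$$

*Proof.* Write (7) as $\sum(-1)^n\gamma_n$, where $\gamma_n=g_{(-1)^nt_n}$, $t_{2j}=js+\xi_1$ and $t_{2j+1}=(j+1)s$. The density $\rho_n$ is supported on $\Gamma_i$, with $i=1$ for even $n$ and $i=2$ for odd $n$.

We claim that $S\rho_n=\gamma_n$ outside $D_i$. This is clear for $n=0$. For $n\ge1$, (14) gives $\mathcal PS\rho_n=\rho_n=\mathcal PS\rho_{n-1}$ on $\Gamma_i$. By injectivity, induction and (6),
$$S\rho_n=S\rho_{n-1}=\gamma_{n-1}=\gamma_n\quad\text{on }\Gamma_i.$$
Uniqueness for the exterior Dirichlet problem proves the claim.

It follows that $\int\rho_n=4\pi\alpha/\sinh t_n$. The pole $y_n$ of $\gamma_n$ satisfies $|y_n-z_i|=\alpha(\coth\xi_i-\coth t_n)$. So Poisson's formula gives
$$\rho_n(x)=\frac{\alpha}{\sinh t_n}\,\frac{r_i^2-|y_n-z_i|^2}{r_i|x-y_n|^3}=\frac{\sinh2\tau_n}{\alpha}\,\gamma_n(x)^3,\qquad\tau_n:=t_n-\frac{\xi_i}2\asymp(n+1)s.\tag{15}$$
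On each sphere, $T^n(1/r)$ equals either $\rho_n$ or its analogue with the balls interchanged, so the same formulas describe the terms of $w$.

(a) On $\Gamma_i$, the function $\gamma_n$ is largest at the point nearest the other ball, where it equals $\cosh(\xi_i/2)/\cosh\tau_n$. By (15), there are constants $c,c'>0$ with
$$(n+1)e^{-c'ns}\lesssim\max\rho_n\lesssim(n+1)e^{-cns}.$$
Summing with the damping factors gives the upper bound $(s+\delta)^{-2}\asymp1/\eta$. On $\Gamma_1$ only even $n$ contribute to $\psi$. These terms are positive and have a common maximum point, which gives the lower bound.

(b) For $\int_{\Gamma_2}\psi$, use (8) with $\theta=(1+\mu)^{-2}$, noting that $1-\theta e^{-s}\asymp\sqrt\eta$. The masses $\int\rho_n$ decrease, so $0\le\int_\Gamma\psi\le4\pi r_1$. This gives $\int_{\Gamma_1}\psi$. The same argument with $\delta$ in place of $\mu$ bounds the odd and even parts of $\int w$.

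(c) On $\Gamma_i$, let $\tilde\gamma_n=S[1_{\Gamma_i}T^n(1/r)]$. By (15), $(n+1)\tilde\gamma_n^3\lesssim T^n(1/r)$. With $\theta=(1+\delta)^{-1}$, Hölder's inequality gives
$$S[w1_{\Gamma_i}]=\sum_n\theta^{n+1}\tilde\gamma_n\lesssim w^{1/3}\Big(\sum_n\frac{\theta^{n+1}}{\sqrt{n+1}}\Big)^{2/3}\lesssim(w/\delta)^{1/3}.$$
Now use $(\delta w)^{1/3}\le1+\delta w$.

(d) We have $Tw=(1+\delta)w-1/r$. Thus $T$ has norm at most $1+\delta<1+\mu$ for $\|\cdot\|_w$, and $Z$ is given by its Neumann series. In particular, $Z\rho_0=\psi$ and $|Zf|\le(1+\mu-T)^{-1}|f|$. The estimate follows from positivity and
$$(1+\mu-T)w=1/r+(\mu-\delta)w\ge1/r+\delta w.\qquad∎$$

### 3.2. The Helmholtz correction

**Lemma 3.** *For $|\omega|\le L^{-3}$ and $\sigma\in C(\Gamma)$, the integral equation in (2) has a unique solution $u=S\sigma+h$. The function $h$ is linear in $\sigma$ and analytic in $\omega$, and*
$$\|h\|_{C^1(B)}\lesssim L^{-2}\|\sigma\|_w,\qquad\|\nabla h\|_{C^{1/2}(B)}\lesssim|\omega|^2\|\sigma\|_\infty.$$

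*Proof.* The equation for $h$ is
$$h=(G_k-G_0)*(\sigma\,dS)+(k_b^2-k^2)\,G_k*\big(1_D(S\sigma+h)\big).$$
Convolution with $G_k$ is bounded from $L^\infty(D)$ to $C^{1,1/2}(B)$, so a Neumann series solves this equation. On bounded sets, $G_k-G_0$ and its first and second derivatives are $O(|\omega|)$, $O(|\omega|^2)$ and $O(|\omega|^2/|x|)$, respectively. This gives the second estimate.

For the first, use $\int_D|x-y'|^{-2}|y'-y|^{-1}dy'\lesssim1+\big|\log|x-y|\big|$ to obtain
$$\|G_k*(1_DS\sigma)\|_{C^1(B)}\lesssim\|\sigma\|_w\sup_{x\in B}\int_\Gamma\Big(1+\big|\log|x-y|\big|\Big)w(y)\,dS_y\lesssim L^2\|\sigma\|_w.$$
In the last step we used $w\lesssim1/\eta$ where $|x-y|<\eta$, and $\int w\lesssim L$ elsewhere. Hence $\|h\|_{C^1(B)}\lesssim(|\omega|L+|\omega|^2L^2)\|\sigma\|_w$. ∎

### 3.3. Proof of Theorem B(i)

The function $u=S\sigma+h$ satisfies everything in (1) and (2) except possibly the transmission condition. That condition is $2\partial_\nu^-u=-\mu\sigma$, or
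$$2\partial_\nu^-S\sigma=-f,\qquad f:=\mu\sigma+2\partial_\nu h.\tag{16}$$

Let $\bar f_i$ be the mean of $f$ on $\Gamma_i$. Let $Nf$ be harmonic in each $D_i$, with mean zero and normal derivative $f-\bar f_i$. On the unit sphere the kernel of $N$ is
$$\frac1{4\pi}\Big(\frac2d-2-\log\frac{d(2+d)}4\Big),\qquad d=|x-y|.$$
Hence $|Nf|\lesssim S[|f|1_{\Gamma_i}]$ on $\Gamma_i$.

Equation (16) says that $\bar f_1=\bar f_2=0$ and that $S\sigma=a_i-\frac12Nf$ in $D_i$ for some $a=(a_1,a_2)\in\mathbb C^2$. Regard $a$ as a function on $\Gamma$ and apply the injective operator $\mathcal P$. Then (16) is equivalent to the existence of $a$ such that
$$\mathcal PS\sigma=\frac ar-f-\frac{Nf}{2r},\tag{17}$$
$$\bar f_1=\bar f_2=0.\tag{18}$$

**Solving (17).** By (14), this equation reads
$$\sigma=Z(a/r)-Z\Big(2\partial_\nu h+\frac{Nf}{2r}\Big).$$
By Lemmas 2(c) and 3, the expression in the last bracket is bounded by a constant times $(L^{-2}+\delta^{1/3})(1+\delta w)\|\sigma\|_w$. By Lemma 2(d), the last term is therefore a linear operator in $\sigma$ of norm $O(L^{-2})$ for $\|\cdot\|_w$. So each $a$ determines a unique solution $\sigma$, analytic in $\omega$, and
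$$\|\sigma\|_w\lesssim|a|,\qquad\|\sigma-Z(a/r)\|_w\lesssim L^{-2}|a|.$$

The density $\sigma_0$ in (13) is bounded and satisfies $S\sigma_0=1$ in $D$. Thus $(1+T)\sigma_0=1/r$ by (14), and
$$Z(1/r)=\sigma_0-\mu Z\sigma_0=\sigma_0+O(\delta)w.$$
Since $a/r=a_2/r+(a_1-a_2)\rho_0$, we conclude that
$$\boxed{\ \sigma=a_2\sigma_0+(a_1-a_2)\psi+O(L^{-2}|a|)\,w.\ }\tag{19}$$

**Imposing (18).** Define matrices $Q(\omega)$ and $\widetilde M(\omega)$ by
$$(Qa)_i=\int_{\Gamma_i}\sigma,\qquad(\widetilde Ma)_i=\int_{D_i}u.$$
Since $\Delta h=-k_b^2u$ in $D$, condition (18) is $\mu Qa=2k_b^2\widetilde Ma$.

Averaging (17) over $\Gamma_i$ shows that $S\sigma$ has mean $a_i-r_i\bar f_i$ on $\Gamma_i$, and hence on $D_i$. Also,
$$\|f\|_{L^1(\Gamma)}+\|h\|_{L^\infty(B)}\lesssim L^{-2}|a|.\tag{20}$$
Therefore $\widetilde M=M+O(L^{-2})$. In particular, $u\ne0$ if and only if $a\ne0$. Condition (18) becomes
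$$M^{-1}A(\omega)\,a=\frac{\omega^2}{\delta v_b^2}\,a,\qquad A:=\frac{M\widetilde M^{-1}Q}{1-\delta}=Q+O(1/L),$$
where we used $Q=O(L)$.

By (19), (10) and Lemma 2(b), $A(\omega)$ satisfies the hypotheses of Lemma 1 with $\ell=L$, uniformly in the disc. The eigenvalues
$$\lambda_1(\omega)=\lambda_*+o(1),\qquad\lambda_2(\omega)=KL+O(1)$$
of $M^{-1}A(\omega)$ are separated, hence analytic, and have positive real part. The resonances in the disc are thus exactly the solutions of
$$\omega=\pm v_b\sqrt{\delta\lambda_n(\omega)},\qquad n=1,2.$$
The right side is $O(\sqrt{\delta L})=o(L^{-3})$. By Rouché's theorem there is exactly one solution for each sign and each $n$. The plus sign gives $\omega_1$ and $\omega_2$, with the stated asymptotics.

Each mode is determined by its eigenvector, which we take to be $a=(1+b_n,1)$. Since $u-a=h-\frac12Nf$ on $\Gamma$, the limits of the modes follow from (20) and Lemma 1. ∎

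## 4. Proof of Theorem B(ii)

Let $u=u_n$ have density $\sigma$. Put $p=S\sigma$ and $J=\sup_D|\nabla p|$. Recall that $|\omega|^2\lesssim\delta L\le\delta|\log\epsilon|\to0$.

**The density controls the gradient.** Write $p=p_1+p_2$, where $p_i=S[\sigma1_{\Gamma_i}]$. By (14) and (16), the function
$$\phi=p+\mu p_1=(1+\mu)p-\mu p_2$$
is harmonic in $D_1$ and satisfies
$$2\partial_\nu^-\phi=-\mu p_1/r_1-2\partial_\nu h\quad\text{on }\Gamma_1.$$
By Lemma 3, the right side has $C^{1/2}$ norm $O(\delta L\|\sigma\|_\infty)$. So $|\nabla\phi|\lesssim\delta L\|\sigma\|_\infty$ in $D_1$. For $x\in D_1$ we also have
$$|\nabla p_2(x)|\lesssim\|\sigma\|_\infty\int_{\Gamma_2}\frac{dS_y}{|x-y|^2}\lesssim|\log\epsilon|\,\|\sigma\|_\infty.$$
The same argument applies in $D_2$. Hence
$$J\lesssim\delta|\log\epsilon|\,\|\sigma\|_\infty=o(\|\sigma\|_\infty).\tag{21}$$

Across $\Gamma$, the gradient $\nabla p$ jumps by $-\sigma\nu$. In $\overline\Omega$, its modulus is largest on $\Gamma$. Together with (21) and Lemma 3, this gives
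$$\sup_{B\cap\Omega}|\nabla u|=(1+o(1))\|\sigma\|_\infty.\tag{22}$$

**The two blow-up rates.** By (19) and Lemma 2(a),
$$\|\sigma\|_\infty=|b_n|\,\|\psi\|_\infty+O\Big(\frac1{\eta L^2}\Big),\qquad\|\psi\|_\infty\asymp\frac1\eta.$$
Lemma 1 gives $|b_2|\asymp1$. If $r_1\ne r_2$, Lemma 1 and (11) give $|b_1|\asymp1/L$. By (22), the rates are $1/\eta$ and $1/(\eta L)$, respectively.

**The first mode for equal radii.** The mode is unique up to a scalar, so it is even or odd under the reflection $x\mapsto\tilde x$ that exchanges the balls. Since $b_1\to0$, it is even, and $b_1=0$. By (19), $\int_{\Gamma_1}\sigma=q_1^*+o(1)$, so $\|\sigma\|_\infty\gtrsim1$.

For the upper bound, let $\hat p=p$ on $\overline{D_1}$. Extend $\hat p$ outside $D_1$ by the Kelvin transform
$$\hat p(x)=\frac{r_1}{|x-z_1|}\;p\Big(z_1+\frac{r_1^2(x-z_1)}{|x-z_1|^2}\Big).$$
Since $p$ has mean $1$ on $D_1$, the function $\hat p$ is Lipschitz on $\mathbb R^3$ with constant $O(1+J)$.

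The difference $p-\hat p$ is harmonic in $\Omega$ and vanishes on $\Gamma_1$ and at infinity. For $x\in\Gamma_2$, evenness gives
$$|p(x)-\hat p(x)|=|\hat p(\tilde x)-\hat p(x)|\lesssim(1+J)\operatorname{dist}(x,D_1),$$
because $|x-\tilde x|\le2\operatorname{dist}(x,D_1)$. By the maximum principle,
$$|p-\hat p|\lesssim(1+J)\Big(1-\frac{r_1}{|x-z_1|}\Big)\quad\text{in }\Omega.$$
Hence $|\partial_\nu^+p|\lesssim1+J$ on $\Gamma_1$, and by symmetry on $\Gamma_2$. Thus $\|\sigma\|_\infty\lesssim1+J$. By (21), $\|\sigma\|_\infty\lesssim1$, and (22) completes the proof. ∎
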